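\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\RR{{\mathbb R}}
\def\cD{{\mathcal D}}\def\cG{{\mathcal G}}\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}
\def\bD{{\mathbf D}}
\def\ve{\varepsilon}\def\si{\sigma}
\def\diff{\operatorname{Diff}^1(M)}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{clai}[lemm]{Claim}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem*{ques}{Question}

\begin{document}

\title[Indices, cycles, and Lyapunov graphs]{Internal perturbations of periodic cocycles:\\ indices, cycles, and Lyapunov graphs of homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bonatti, Crovisier, D\'iaz, and Gourmelon proved that the homoclinic class of a saddle of index $i$ generates robust heterodimensional cycles if it has no dominated splittings of indices $i-1$ and $i$ and the saddle satisfies $\chi_i+\chi_{i+1}\ge0$. We remove the hypothesis at index $i$, weaken the inequality to one that is generically necessary, and give the corresponding criterion for every smaller index.

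For $C^1$-generic homoclinic classes, isolated or not, we describe the closure of the set of Lyapunov spectra of the saddles in terms of the limits of periodic measures. This determines the indices of the class, up to at most two exceptional values, and answers a question of Bochi and Bonatti for these classes. The main tool realizes a perturbation of the derivative along a periodic orbit inside the class, with no isotopy and even if the index changes.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of uniform behavior force all the saddles of a non-trivial homoclinic class to have stable index larger than $k$:

\smallskip
\noindent$\bullet$ \textbf{Normal contraction:} the class lies in a locally invariant, normally contracted submanifold of codimension $k$.

\smallskip
\noindent$\bullet$ \textbf{Volume contraction:} the derivative uniformly contracts $(b-k)$-dimensional volumes in a bundle $E$ of dimension $b>k$, where $E$ is the whole tangent bundle or the lower bundle of a dominated splitting.

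\smallskip
In the absence of such obstructions one expects perturbations to create saddles of index $k$, and hence heterodimensional cycles. The main result in this direction is due to Bonatti, Crovisier, D\'iaz, and Gourmelon \cite[Theorem 1]{BCDG}. For a saddle $P$ of index $i\geq 2$, they obtain a robust cycle with a saddle of index $i-1$ when the class of $P$ has no dominated splittings of indices $i-1$ and $i$, and $\chi_i(P)+\chi_{i+1}(P)\ge0$. Shinohara \cite{S} had treated the three-dimensional case under a condition on Jacobians. See \cite{W,CCGWY} for later developments.

Bochi and Bonatti \cite{BB} found all the spectra that can be obtained by perturbing the derivative along a sequence of periodic orbits. Their perturbations may eject the orbits from the class, and they asked the following.

\begin{ques}[{\cite[Section 1.2.1]{BB}}]
Suppose that the orbits lie in one homoclinic class, and that their limit measure and the dominated splittings of their limit set allow the index $k$. Does the continuation of the class contain an orbit of index $k$ after a perturbation?
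\end{ques}

\subsection{Informal statements}

We address three points.

\smallskip
\noindent\textbf{A)} \emph{Which inequality produces a cycle?} All the exponents up to the next dominated splitting contribute, and limits of periodic measures may be used (Theorem~\ref{t.main}). Generically the resulting condition is also necessary (Corollary~\ref{c.sharp}).

\smallskip
\noindent\textbf{B)} \emph{Which spectra occur in a generic class?} For each index present in the class, all those allowed by semicontinuity and domination are approximated (Theorem~\ref{t.graphs}).

\smallskip
\noindent\textbf{C)} \emph{Which indices occur?} Generically the question above has a positive answer, unless $k$ is $0$, the dimension of the manifold, or the index of a dominated splitting of the class. In these cases it can fail (Theorem~\ref{t.indices}).

\subsection{Basic definitions}

Throughout, $M$ is a closed manifold of dimension $d$, and perturbations are in the $C^1$-topology. The \emph{index} of a saddle or of a transitive hyperbolic set is the dimension of its stable bundle. The index of a dominated splitting $E\oplus F$ is $\dim E$. Invariant manifolds are those of the whole orbit $\cO(P)$, and $W^{ss}_k(P)$ is the strong stable manifold of dimension $k$.

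We write $Q\sim P$ for homoclinically related saddles, $H(P,f)$ for the homoclinic class, and $\mu_P$ for the invariant probability on $\cO(P)$. Two transitive hyperbolic sets of different indices have a \emph{heterodimensional cycle} if the unstable manifold of each meets the stable manifold of the other. A cycle, or a homoclinic tangency, is \emph{robust} if the continuations of the sets have one for all nearby diffeomorphisms.

Let $\chi_1(\mu)\le\dots\le\chi_d(\mu)$ be the integrated Lyapunov exponents of an invariant probability $\mu$. Its \emph{Lyapunov graph} \cite{BB} is the convex sequence
$$\si_l(\mu)=\chi_1(\mu)+\dots+\chi_l(\mu),\qquad 0\le l\le d.$$
We abbreviate $\si(\mu_P)$ to $\si(P)$. To a homoclinic class $H=H(P,f)$ we associate:
\begin{itemize}
\item the set $\cD=\cD(H)$ formed by $0$, $d$, and the indices of the dominated splittings over $H$;
\item the weak-$*$ closure $\cP(P)$ of $\{\mu_Q: Q\sim P\}$, and the closure $\cP(H)$ of the set of all periodic measures on $H$;
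\item for $\mu$ supported on $H$, the set $\cG(\mu)$ of convex sequences $(\si_l)_{l=0}^d$ with $\si_l\ge\si_l(\mu)$ for all $l$ and with equality for $l\in\cD$.
\end{itemize}

\begin{defi}
An integer $k\in\{0,\dots,d\}$ is \emph{admissible} for $\mu$ if $\si_k(\mu)\le\min_{l\in\cD}\si_l(\mu)$.
\end{defi}

\subsection{Cycles generated by lack of domination}

Our first result needs no genericity.

\begin{theo}\label{t.main}
Let $P$ be a saddle of index $i$ of $f\in\diff$, with non-trivial class $H=H(P,f)$, and let $1\le k<i$. Denote by $b$ the smallest element of $\cD(H)$ with $b\ge i$. Assume that
\begin{enumerate}
\item $H$ has no dominated splitting of index $l$, for $k\le l<i$, and
\item some $\mu\in\cP(P)$ satisfies $\chi_{k+1}(\mu)+\dots+\chi_b(\mu)\ge0$.
\end{enumerate}
Then there are diffeomorphisms $g$ arbitrarily close to $f$ such that $H(P_g,g)$ contains transitive hyperbolic sets $K_k,\dots,K_i$ of indices $k,\dots,i$, with $P_g\in K_i$, where
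\begin{itemize}
\item $K_l$ and $K_{l+1}$ have a robust heterodimensional cycle, for $k\le l<i$;
\item $K_l$ has a robust homoclinic tangency whenever $l\notin\cD(H)$.
\end{itemize}
A further small perturbation gives a cycle between the continuation of $P$ and a saddle of index $k$.
\end{theo}

\begin{rema}\label{r.main}
For $k=i-1$, hypothesis (1) may be replaced by:
\begin{enumerate}
\item[(1')] there are $g$ arbitrarily close to $f$ with a saddle $S\sim P_g$ such that $W^{ss}_{k}(S)\setminus\cO(S)$ meets the closure of $W^u(P_g)$.
\end{enumerate}
\end{rema}

Indices larger than $i$ are obtained by considering $f^{-1}$. The theorem of \cite{BCDG} is contained in the case $k=i-1$, $b>i$, $\mu=\mu_P$. Its variants (2') and (3') are also covered, by Remark~\ref{r.main} and the upper semicontinuity of $\si_b-\si_k$. As an illustration, suppose that $H$ has no dominated splitting and that $P$ has exponents $(-9,-4,-3,1,6)$. Then $\chi_3+\chi_4<0$, yet Theorem~\ref{t.main} provides saddles of indices $2$ and $1$.

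Hypothesis (2) is optimal:

\begin{coro}\label{c.sharp}
Let $f$ be $C^1$-generic and let $P,H,k,b$ be as above.
\begin{itemize}
\item Under (1), the class $H$ contains a saddle of index $k$ if and only if (2) holds.
\item If $k=i-1$ and (2) fails, then no $g$ near $f$ has a cycle between $P_g$ and a saddle of index $i-1$.
\end{itemize}
\end{coro}

\subsection{Lyapunov graphs and indices of generic classes}

In the next three statements $f$ belongs to a residual subset of $\diff$, $H$ is any non-trivial homoclinic class of $f$, and $I$ is the set of indices of the saddles in $H$.

\begin{theo}\label{t.graphs}
For every $k\in I$, the closure of the set of pairs $(\mu_R,\si(R))$, where $R\in H$ is a saddle of index $k$, equals
$$\big\{(\mu,\si):\ \mu\in\cP(H),\ \si\in\cG(\mu),\ \si_k=\textstyle\min_l\si_l\big\}.$$
\end{theo}

For orbits that are not required to lie in the class, such a description is given in \cite{BB}. For isolated classes, D\'iaz, Gelfert, Wang, and Yang \cite{DGWY} recently showed that the Lyapunov spectrum of the class contains the segment from the spectrum of an ergodic measure to its averaged spectrum. In an isolated class, periodic orbits near the class belong to it. Without isolation, this is the point to be proved.

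\begin{theo}\label{t.indices}
Let $I^*$ be the set of integers that are admissible for some $\mu\in\cP(H)$. Then $I\subset I^*$ and
$$I^*\setminus I\ \subset\ \cD(H)\cap\{\min I-1,\ \max I+1\}.$$
Moreover, if $k=\min I-1$ is positive and belongs to $I^*$, then $W^{ss}_k(S)\cap H=\cO(S)$ for every saddle $S\in H$ of index $k+1$.
\end{theo}

The condition on $k$ in the question of Bochi and Bonatti implies $k\in I^*$. Thus generically the answer is positive for $k\notin\cD(H)$.

The exception is real, even for $0<k<d$. Take a three-dimensional class that robustly has no dominated splitting and contains a volume expanding saddle \cite{BD02}, and multiply it by a strong one-dimensional contraction. For nearby generic maps $\cD=\{0,1,4\}$ and $1\in I^*$. However, an orbit of index $1$ would be a source of the normally contracted submanifold containing the class, so $1\notin I$.

\begin{coro}\label{c.wild}
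Suppose that $H$ has no dominated splitting and let $0<k<d$. Then $k\in I$ if and only if some $\mu\in\cP(H)$ satisfies
$$\chi_1(\mu)+\dots+\chi_k(\mu)\le0\le\chi_{k+1}(\mu)+\dots+\chi_d(\mu).$$
In particular, if $H$ contains a volume expanding saddle and a volume contracting one, then $I=\{1,\dots,d-1\}$.
\end{coro}

The last assertion extends \cite{S} to every dimension.

\subsection{Method and remaining questions}

Gourmelon's version of Franks' lemma \cite{G} keeps an orbit in its class when the derivative is deformed along a suitable path. Suppose that $k=i-1$ and that saddles related to $P$ themselves satisfy (2), up to arbitrarily small errors. Then a cycle can be obtained by combining that lemma with \cite[Theorem 4.1]{BB} and \cite[Proposition 8.1]{BCDG}. The paths used there only raise the Lyapunov graph. For limit measures, and for Theorem~\ref{t.graphs}, one must also lower it.

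We dispense with paths. A long orbit with widely separated points allows independent perturbations at each of its turns around a given saddle. A short passage near a second saddle then ties this orbit to the class. The calculus of words and transitions comes from \cite{BDP}, as does the way of producing homotheties, and affine models near cycles are used in \cite{ABCDW}. Inserting a passage near a fixed saddle in order to remain in its class is also an idea of \cite{W}.

Two natural statements are not proved here. First, we do not show that $\cP(P)$ can be replaced in Theorem~\ref{t.main} by the set of all invariant measures on $H$. This extension is proposed in \cite{BCDG} and is related to \cite[Conjecture 2]{B}. Second, we do not show that a generic class with a single index is hyperbolic \cite[Conjecture 2']{BCDG}. Proofs of the density conjectures of Smale and Palis, which bear on this problem, were announced in \cite{S26,YY}. We do not use them.

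\subsection*{Organization of the paper}

\noindent$\bullet$ Section~\ref{s.known} collects the results that we quote.

\noindent$\bullet$ Section~\ref{s.words} contains the linear algebra.

\noindent$\bullet$ Section~\ref{s.internal} proves the main perturbation result, Proposition~\ref{p.internal}.

\noindent$\bullet$ The generic statements are deduced in Section~\ref{s.generic}, and Theorem~\ref{t.main} in Section~\ref{s.main}.

\section{Cycles, generic classes, and Lyapunov graphs}\label{s.known}

\subsection{Perturbation results}

We use the following three lemmas.

\begin{lemm}[Connecting lemma, \cite{H}]\label{l.hayashi}
Let $Q,S$ be saddles and let $x\in W^s(S)\setminus\cO(S)$ lie in the closure of $W^u(Q)$. There are $g$ arbitrarily close to $f$, equal to $f$ near $\cO(Q)\cup\cO(S)$, such that $f^n(x)\in W^u(Q,g)$ for all large $n$.
\end{lemm}

\begin{lemm}[{\cite[Theorem 1]{BDK}}]\label{l.bdk}
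Suppose that two saddles of consecutive indices have a heterodimensional cycle and that one of them has a non-trivial class. After an arbitrarily small perturbation, their continuations lie in transitive hyperbolic sets having a robust cycle.
\end{lemm}

\begin{lemm}[{\cite[Proposition 5.2 and Remark 5.3]{BCDG}}]\label{l.complex}
Given $\ve>0$ and a bound for $Df^{\pm1}$, there is $\ell$ with the following property. Let $H(P,f)$ be non-trivial, with no $\ell$-dominated splitting of index $l$, where $l$ is not the index of $P$. Then there are $Q\sim P$ of arbitrarily large period and $\ve$-perturbations supported in arbitrarily small neighborhoods of $\cO(Q)$ that keep $Q\sim P$ and make the $l$-th and $(l+1)$-th multipliers of $Q$ non-real, conjugate, and different in modulus from the others.
\end{lemm}

Here $\ell$-dominated means that the domination inequality, with ratio $1/2$, holds for the $\ell$-th iterate.

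\subsection{Generic properties}

We call $f$ \emph{generic} if $f$ and $f^{-1}$ have the following properties, which hold on a residual set.
\begin{enumerate}
\item[(G1)] Periodic orbits are hyperbolic, and the chain recurrence class of a saddle is its homoclinic class. If $S$ and $Q$ are in the same class and the index of $S$ is at most that of $Q$, then $W^u(S)$ and $W^s(Q)$ have a transverse intersection \cite{BC,ABCDW}.
\item[(G2)] The indices of the saddles of a class form an interval, and the closure of the set of their Lyapunov graphs is convex \cite{ABCDW}.
\item[(G3)] Two saddles of different indices in a class are joined by a chain of transitive hyperbolic sets of consecutive indices with robust cycles (\cite{BDK}, see \cite[Corollary 2.4]{BCDG}). If such a class has no dominated splitting of index $l$, each of its saddles of index $l$ lies in a transitive hyperbolic set with a robust tangency \cite{BD12}.
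\item[(G4)] For each saddle $S$, the closure $\cZ(S,g)$ of $\{(\mu_R,\si(R)):R\sim S_g\}$ depends continuously on $g$ at $f$.
\item[(G5)] If $f$ is a limit of diffeomorphisms $g$ for which $S_g$ is robustly in the chain recurrence class of a saddle of index $k$, then $H(S,f)$ contains a saddle of index $k$.
\end{enumerate}
Property (G4) holds because $\cZ(S,\cdot)$ is lower semicontinuous, and (G5) because the boundary of an open set is nowhere dense. Countably many continuations account for all saddles.

By (G1) and Lemma~\ref{l.hayashi}, given two saddles of a generic class, an arbitrarily small perturbation makes the unstable manifold of each meet the stable manifold of the other.

\subsection{Lyapunov graphs}

Fix a non-trivial class $H$.

\begin{lemm}\label{l.graphs}
\begin{enumerate}
\item[(i)] If $Q_n\in H$ are periodic, $\mu_{Q_n}\to\mu$, and $\si(Q_n)\to\si$, then $\si\in\cG(\mu)$.
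\item[(ii)] An integer $k$ is admissible for $\mu$ if and only if some $\si\in\cG(\mu)$ attains its minimum at $k$. The admissible integers form an interval.
\item[(iii)] If $H=H(Q,f)$, there are saddles $Q_n\sim Q$ with $\mu_{Q_n}\to\mu_Q$ and $\cO(Q_n)\to H$ in the Hausdorff topology.
\end{enumerate}
\end{lemm}

\begin{proof}
The function $\si_l$ is lower semicontinuous, by superadditivity. For $l\in\cD$ it is the integral of the logarithm of the Jacobian on a continuous bundle. This gives (i).

In (ii), the ``if'' part is immediate. Conversely, the graph
\begin{equation}\label{e.cut}
\si_l=\max\big(\si_l(\mu),\ \textstyle\min_{\cD}\si(\mu)\big)
\end{equation}
belongs to $\cG(\mu)$ and is minimal at every admissible integer. These form an interval by convexity.

For (iii), take a basic set containing $Q$ that is nearly dense in $H$. Choose in it an orbit that visits the whole set and spends most of its time near $\cO(Q)$.
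\end{proof}

\section{Words over a periodic orbit}\label{s.words}

\begin{defi}
Let $Q$ be a saddle. An \emph{$\ve$-word} over $Q$ is a sequence of linear maps $A_t\colon T_{f^t(Q)}M\to T_{f^{t+1}(Q)}M$, $0\le t<p$, where $p$ is a multiple of the period and $\|A_t-Df(f^t(Q))\|<\ve$. If its product $B=A_{p-1}\cdots A_0$ has eigenvalues $\lambda_1,\dots,\lambda_d$, ordered by modulus, its \emph{exponents} are $p^{-1}\log|\lambda_l|$.

For $k<j$, the word and its product are \emph{$(k,j)$-flat} if all the eigenvalues are positive, $\lambda_k=\dots=\lambda_j$, and no other eigenvalue takes this value.
\end{defi}

Different turns of a word may carry different perturbations. The products of $\ve$-words form an open semigroup $\Sigma\subset GL(T_QM)$. Any element close to the product of a word is the product of a word of the same length. A word also persists, with the same product, under small perturbations of $f$.

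\subsection{Prescribing the exponents}

The \emph{slopes} of a graph $\si$ are the numbers $\si_l-\si_{l-1}$.

\begin{lemm}\label{l.exponents}
Let $Q_n$ be saddles whose orbits converge to a non-trivial class $H$ and with $\mu_{Q_n}\to\mu$. Let $\si\in\cG(\mu)$ and $\ve>0$. There is $\tau>0$ such that, for all large $n$, every non-decreasing vector $\tau$-close to the slopes of $\si$ is the vector of exponents of an $\ve$-word over $Q_n$ whose product has positive eigenvalues.

If $k<j$ and $\cD\cap[k,j-1]=\emptyset$, there is also a $(k,j)$-flat $\ve$-word over $Q_n$ for all large $n$.
\end{lemm}

\begin{proof}
By \cite[Theorem 4]{BB}, $\cG(\mu)$ is the set of limits of the Lyapunov graphs of $\cO(Q_n)$ for diffeomorphisms $g_n\to f$ preserving these orbits. So for any $\tau>0$ and large $n$ there is an $\ve/2$-word with exponents $\tau$-close to the slopes of $\si$. After a small change, the arguments of its eigenvalues are rational multiples of $\pi$. Repeating the word, we make the eigenvalues positive.

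Take an invariant flag of the product, ordered by increasing eigenvalues, and carry it along the word. In orthonormal frames adapted to these flags all the $A_t$ are triangular. Multiplying each of them by $\operatorname{diag}(e^{t_1},\dots,e^{t_d})$ adds $t_l$ to the $l$-th exponent. If $|t_l|\le2\tau$ and $\tau$ is small, the result is an $\ve$-word.

For the last assertion, use the graph that interpolates $\si(\mu)$ affinely between consecutive elements of $\cD$. It lies in $\cG(\mu)$ and its slopes in positions $k,\dots,j$ are equal. Move the other slopes slightly away from this value.
\end{proof}

\subsection{Turning a vector}

In the next two lemmas $\Sigma$ is any open semigroup of $GL(d,\RR)$.

\begin{lemm}\label{l.turn}
Suppose that $\Sigma$ contains a $(k,j)$-flat element $\Omega$. Let $L$ and $F$ be subspaces of dimensions $d-j$ and $k$, and let $v\notin L$. Then there are $U\in\Sigma$ and $w\in L$ with $U(v+w)\in F$.
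\end{lemm}

\begin{proof}
Let $E^-,E^0,E^+$ be the spectral subspaces of $\Omega$ for the eigenvalues smaller than, equal to, and larger than $\lambda_k$. Put $\Omega|_{E^0}$ in triangular form and group its diagonal into $2\times2$ blocks, with possibly one entry left over. A small change of each block gives it eigenvalues $\lambda_ke^{\pm\sqrt{-1}\theta}$, with $\theta\in\pi\mathbb Q\cap(0,\pi)$ different for different blocks. Passing to a power, we may thus assume that $\Omega|_{E^0}$ is a homothety.

Since $\Sigma$ is open, general position provides $C',C''\in\Sigma$, $w\in L$, and a vector $u'$ such that
$$u=C'(v+w)\in(E^-\oplus E^0)\setminus E^-,\qquad u'\in(E^0\oplus E^+)\setminus E^+,\qquad C''u'\in F.$$
The lines spanned by $\Omega^ru$ and $\Omega^{-r}u'$ converge to lines of $E^0$ as $r\to\infty$. Take a rotation of $E^0$ sending the first limit to the second, and extend it by the identity on $E^\pm$. Write it as $J^s$, where $J$ is a rotation of the same kind, so small that $J\Omega\in\Sigma$. Since $J$ and $\Omega$ commute, $(J\Omega)^s\in\Sigma$ sends the first limit to the second. By openness, for large $r$ some $U_1\in\Sigma$ sends $\RR\,\Omega^ru$ to $\RR\,\Omega^{-r}u'$. Take $U=C''\Omega^rU_1\Omega^rC'$.
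\end{proof}

\subsection{Triangular factorizations}

A \emph{factorization} of $G\in GL(d,\RR)$ is an expression $G=Y^+G^0Y^-$, where $G^0$ is diagonal, $Y^+$ is upper unipotent, and $Y^-$ is lower unipotent. It exists if the $d$ lower right principal minors of $G$ are non-zero. The entries of the factors are then minors of $G$ divided by these principal minors.

\begin{lemm}\label{l.factor}
\begin{enumerate}
\item[(i)] Suppose that $\Sigma$ contains $B=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $0<\lambda_1<\dots<\lambda_d$. For every invertible $G$ there are $U',U''\in\Sigma$ such that $U''GU'$ is diagonal.
\item[(ii)] Let $\cV\subset GL(d,\RR)$ be non-empty, open, and relatively compact. There is $\kappa$ such that, if $K\ge2$ and $\|G^{\pm1}\|\le K$, then for some $V\in\cV$ the matrix $GV$ has a factorization whose factors and their inverses are bounded by $K^\kappa$.
\end{enumerate}
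\end{lemm}

\begin{proof}
(i) Choose $U_0\in\Sigma$ so that $U_0G=Y^+G^0Y^-$. Then
$$B^rU_0GB^r=J_r^+\,B^{2r}G^0\,J_r^-,\qquad J^+_r=B^rY^+B^{-r},\quad J_r^-=B^{-r}Y^-B^r.$$
Both $J_r^\pm$ tend to the identity. For large $r$, take $U''=(J_r^+)^{-1}B^rU_0$ and $U'=B^r(J_r^-)^{-1}$.

(ii) The product $\phi(V)$ of the lower right principal minors of $GV$ is a polynomial in $V$ of degree at most $d^2$, and $\phi(G^{-1})=1$. All norms on the space of such polynomials are equivalent, so $\sup_{\cV}|\phi|\ge cK^{-d^2}$ with $c=c(\cV)>0$. Every minor of $GV$ is bounded above by a fixed power of $K$. Hence, at a suitable $V\in\cV$, each principal minor is bounded below by a fixed power of $K^{-1}$.
\end{proof}

\section{Realizing a word inside the class}\label{s.internal}

The following proposition is the heart of the paper. It assumes nothing about the index of $Q$, and no path joins the word $A$ to the derivative.

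\begin{prop}\label{p.internal}
Let $\cU$ be a neighborhood of $f_0\in\diff$. There are $\ve>0$ and an open neighborhood $\cU'$ of $f_0$ with the following property. Consider $f\in\cU'$ and
\begin{itemize}
\item a saddle $S$ of index $j$, and a saddle $Q\notin\cO(S)$ with non-trivial class;
\item points $Z\in W^u(S)\cap W^s(Q)$ and $X\in W^u(Q)\cap W^s(S)$;
\item an $\ve$-word $A$ over $Q$ whose product $B$ has eigenvalues
$$0<\lambda_1<\dots<\lambda_k<1<\lambda_{k+1}<\dots<\lambda_d,\qquad 1\le k\le j.$$
\end{itemize}
Assume one of the following:
\begin{enumerate}
\item[(F)] $k<j$ and there is a $(k,j)$-flat $\ve$-word over $Q$;
\item[(S)] $X\in W^{ss}_k(S)$, which is automatic if $k=j$.
\end{enumerate}
Then there are $g\in\cU$ and a saddle $R$ of $g$ of index $k$ such that
$$W^u(S_g)\cap W^s(R)\ne\emptyset\quad\text{and}\quad W^u(R)\cap W^s(S_g)\ne\emptyset.$$
The measure $\mu_R$ can be taken arbitrarily close to $\mu_Q$, and the exponents of $R$ arbitrarily close to those of $A$. Finitely many given transverse intersections, between invariant manifolds of saddles outside $\cO(Q)$, can be required to persist.
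\end{prop}

\subsection{Choice of the constants}

Fix a finite atlas. We use its charts to identify nearby tangent spaces and to write $z+v$ for small $v\in T_zM$. The usual interpolation with a bump function, as in Franks' lemma, gives $\ve$ and $\cU'$ such that each $f\in\cU'$ has a radius $\rho_*>0$ with the following property.
\begin{enumerate}
\item[($*$)] Consider finitely many disjoint balls $B(z_t,2\rho_t)$ with $\rho_t\le\rho_*$, points $z'_t$ with $d(f(z_t),z_t')\le\ve\rho_t$, and linear maps $L_t$ that are $2\ve$-close to $Df(z_t)$. There is $g\in\cU$, equal to $f$ outside the balls, such that $g(z_t+v)=z'_t+L_tv$ for $|v|\le\rho_t$.
\end{enumerate}

\subsection{Proof of Proposition~\ref{p.internal}}

The construction depends on a large integer $m$. The letters $c,C$ denote positive constants independent of $m$, and $o(1)$ refers to $m\to\infty$. We proceed in six steps.

\smallskip
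\noindent\emph{Step I: Reductions.}
After an arbitrarily small perturbation, $f$ is affine in the charts near $\cO(S)$, with the same derivative along this orbit. Compact pieces of the invariant manifolds move only slightly, so two small local pushes restore the connections $X$ and $Z$, including (S) if it was assumed.

Let $\Phi$ be the return map at $S=0$, with stable and unstable spaces $E^s$ and $E^u$. Replacing $X$ and $Z$ by iterates, we assume that $X\in E^s$ and $Z\in E^u$ lie well inside the linear region. Fix a transverse homoclinic point $T$ of $Q$. The sets
\begin{align*}
\Delta&=\cO(Q)\cup\cO(T)\cup\{f^t(Z):t\ge0\}\cup\{f^t(X):t<0\},\\
\Delta'&=\cO(S)\cup\{f^t(Z):t<0\}\cup\{f^t(X):t\ge0\}
\end{align*}
are compact and disjoint. The perturbation will be supported in a small neighborhood of $\Delta$. It will therefore be trivial on a fixed neighborhood of $\Delta'$ and of the closures of the orbits to be preserved.

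Choose forward iterates $Z_+,T_+$ of $Z,T$ in the local stable manifold of the point $Q$, and backward iterates $X_-,T_-$ of $X,T$ in its local unstable manifold. We take them so close to $Q$ that two properties hold. First, $Df$ along the corresponding half-orbits is $\ve/2$-close to $Df$ along $\cO(Q)$. Second, these half-orbits lie in a neighborhood of the hyperbolic set $\cO(Q)\cup\cO(T)$ where the shadowing lemma applies \cite[Theorem 18.1.2]{KH}.

The derivatives from $Z$ to $Z_+$, from $T_-$ to $T_+$, and from $X_-$ to $X$ define
$$M_Z\colon T_SM\to T_QM,\qquad M_T\colon T_QM\to T_QM,\qquad M_X\colon T_QM\to T_SM.$$
We use an eigenbasis $e_1,\dots,e_d$ of $B$ and put $F^s=\langle e_1,\dots,e_k\rangle$ and $F^u=\langle e_{k+1},\dots,e_d\rangle$. By Lemma~\ref{l.factor}(i) there are $U',U''\in\Sigma$ such that $\Theta=U''M_TU'$ is diagonal.

\smallskip
\noindent\emph{Step II: The passage near $S$.}
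We first prepare the two ends of the orbit.

\begin{clai}\label{cl.ends}
For infinitely many $m$ there are
\begin{itemize}
\item products $U_m,V_m$ of $\ve$-words of lengths independent of $m$,
\item points $X_m\in E^s$ with $X_m\to X$, and
\item vectors $\xi_m,\eta_m\in T_SM$ of norm at most $Ce^{-cm}$,
\end{itemize}
such that:
\begin{enumerate}
\item[(a)] $\xi_m+\Phi^mX_m\in E^u$ and $U_mM_Z\,\xi_m\in F^s$;
\item[(b)] $\eta_m+\Phi^{-m}Z\in E^s$ and $\eta_m\in M_XV_mF^u$;
\item[(c)] $G=U_mM_Z\Phi^mM_XV_m$ has a factorization $Y^+G^0Y^-$ whose factors and their inverses are bounded by $e^{Cm}$.
\end{enumerate}
\end{clai}

\begin{proof}
Assume (F). Put $X_m=X$ and pass to a subsequence along which $v_m=\Phi^mX/|\Phi^mX|$ converges to some $v\in E^s$. Lemma~\ref{l.turn}, applied to $M_ZE^u$, $F^s$, and $M_Zv$, gives $U\in\Sigma$ and $w\in E^u$ with $UM_Z(v+w)\in F^s$. Choose $U_m\to U$ with $U_mM_Z(v_m+w)\in F^s$. Then (a) holds for $\xi_m=-|\Phi^mX|(v_m+w)$.

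Assume (S). Write $E^s=E^{ss}\oplus E^{w}$ for the spectral splitting with $\dim E^{ss}=k$, so that $X\in E^{ss}$. Choose $U_m=U\in\Sigma$ such that $(UM_Z)^{-1}F^s$ is transverse to $E^w\oplus E^u$. This space contains a vector $\Phi^mX+\zeta^w+\zeta^u$, with $\zeta^w\in E^w$ and $\zeta^u\in E^u$ of norm at most $C|\Phi^mX|$. Let $\xi_m$ be its opposite and $X_m=X+\Phi^{-m}\zeta^w$. Then (a) holds, and $X_m\to X$ because of the spectral gap between $E^{ss}$ and $E^w$.

Since $\dim F^u\ge d-j$, there is a small open set $\cV\subset\Sigma$ such that $M_XVF^u+E^s=T_SM$ for all $V$ in its closure. For any $V_m\in\cV$ we can thus solve (b) with $|\eta_m|\le C|\Phi^{-m}Z|$. Lemma~\ref{l.factor}(ii) selects $V_m\in\cV$ satisfying (c).
\end{proof}

\smallskip
\noindent\emph{Step III: The linear maps along the excursion.}
Let $N=\lfloor m^{2/3}\rfloor$, so that $N\ll m\ll N^2$. Consider the diagonal matrix
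$$\bD=B^{2N}\,\Theta\,B^{2N-1}\,\Theta\cdots\Theta\,B^{N+1}.$$
Any two factors $\Theta$ are separated by more than $N$ factors $B$. So for large $m$, a product $\operatorname{diag}(a_1,\dots,a_d)$ of $r$ consecutive factors $B$ or $\Theta$ of $\bD$ satisfies
\begin{equation}\label{e.section}
|a_k|\le Ce^{-cr},\qquad |a_{k+1}|^{-1}\le Ce^{-cr},\qquad |a_l/a_{l'}|\le Ce^{-cr}\ \text{ for } l<l'.
\end{equation}
Cut $\bD=\bD_2\bD_1$ near its middle, between two factors $B$, and set
$$J=\big(\bD_2^{-1}(Y^-)^{-1}\bD_2\big)\big(\bD_1(Y^+)^{-1}\bD_1^{-1}\big).$$
By \eqref{e.section} and (c), $\|J-\operatorname{Id}\|\le e^{Cm-cN^2}=o(1)$. Hence $JB$ is the product of an $\ve$-word as long as $A$. Using it for the last factor of $\bD_1$ replaces $\bD$ by
\begin{equation}\label{e.J}
\bD_2J\bD_1=(Y^-)^{-1}\,\bD\,(Y^+)^{-1}.
\end{equation}

Now expand each $\Theta$ as $U''M_TU'$ in the product
\begin{equation}\label{e.excursion}
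M_X\,V_m\,(\bD_2J\bD_1)\,U_m\,M_Z.
\end{equation}
It consists of the transitions $M_Z,M_T,\dots,M_T,M_X$, separated by $N$ words over $Q$. The lengths of these words are comparable to $N$. Apart from the first and the last, they are pairwise distinct.

\smallskip
\noindent\emph{Step IV: An orbit segment with separated points.}
We build a pseudo-orbit with the itinerary \eqref{e.excursion}. For each transition, follow the corresponding piece of the orbit of $Z$, $T$, or $X$. For a word of length $p'$, follow the forward orbit of $Z_+$ or $T_+$ for about $p'/2$ steps. Then jump to the backward orbit of $T_-$ or $X_-$, so as to reach this point after $p'$ steps in all.

The jumps are $o(1)$. By shadowing, there is an orbit segment $y_0,\dots,y_n$ that is $o(1)$-close to the pseudo-orbit. Here $n\asymp N^2$, $y_0\to Z$, and $y_n\to X$.

\begin{clai}\label{cl.gap}
There is $C_1$ such that the points $y_t$ are $e^{-C_1N}$-separated for large $m$.
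\end{clai}

\begin{proof}
Mark the times at which the pseudo-orbit is at $Z$, $T$, or $X$. These are isolated points of $\Delta\cup\{X\}$. So the segment is $o(1)$-close to one of them at the marked times, and at a definite distance from them at all other times.

Consecutive marks are at most $CN$ steps apart. If $d(y_t,y_{t'})<e^{-C_1N}$ with $C_1$ large, the two orbits stay $o(1)$-close for $CN$ steps in both directions. The times $t$ and $t'$ then have the same distances to the preceding and following marks, and these marks correspond to the same points. The first and last intervals between marks are identified by $Z$ and $X$, and the others by their lengths. Hence $t=t'$.
\end{proof}

\smallskip
\noindent\emph{Step V: The perturbation.}
Put
$$z_0=Z+\Phi^mX_m,\qquad z_t=y_t\ \ (0<t<n),\qquad z_n=X_m+\Phi^{-m}Z.$$
The $f$-orbit of $z_n$ reaches $z_0=\Phi^mz_n$ after $m$ periods of $S$, and until then it stays $o(1)$-close to $\Delta'$.

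Let $L_0,\dots,L_{n-1}$ be the individual linear maps that make up \eqref{e.excursion}. By Step I, $L_t$ is $2\ve$-close to $Df(z_t)$. We apply ($*$) with $z'_t=z_{t+1}$, for $0\le t<n$.

The only jumps occur at $t=0$ and $t=n-1$, and they are $o(1)$. Since $Z$ and $f^{-1}(X)$ are isolated in $\Delta$, we may use a fixed small radius at these two times. At the other times we use $\rho=e^{-C_1N}/5$. The balls are disjoint by Claim~\ref{cl.gap}.

We obtain $g\in\cU$ for which $R=z_0$ is periodic. Moreover, $g$ is affine on the ball of radius $\rho$ about each point of $\cO(R)$.

\smallskip
\noindent\emph{Step VI: Exponents and heteroclinic points.}
By \eqref{e.J}, the derivative of the return map, based at the beginning of $\bD_1$, is
$$G\,\bD_2J\bD_1=Y^+\,G^0\bD\,(Y^+)^{-1}.$$
Let $r\asymp N^2$ be the number of factors $B$ in $\bD$, and let $p$ be the length of $A$. The eigenvalues have moduli $\lambda_l^r\,e^{O(m)}$, and the period of $R$ is $pr+O(m)$. So $R$ is a saddle of index $k$ whose exponents converge to those of $A$. A proportion $1-o(1)$ of its orbit is $o(1)$-close to $\cO(Q)$, so $\mu_R\to\mu_Q$.

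We now follow a vector $\xi\in F^s$ from the beginning of $\bD_1$. Consider a cut $\bD=\bD''\bD'$ between two factors. If the cut is in the first half, the image of $\xi$ there is $\bD'\xi$, of norm at most $C|\xi|$. If it is in the second half, \eqref{e.J} shows that the image is
$$\big((\bD'')^{-1}(Y^-)^{-1}\bD''\big)\,\bD'\,(Y^+)^{-1}\xi.$$
Since $Y^+$ preserves $F^s$, this has norm at most $e^{Cm-cN^2}|\xi|$, by \eqref{e.section} and (c). The rest of the period takes $O(m)$ steps, so a bound of the same form persists. After a full period the vector is in $F^s$ again. Thus the forward iterates of $\xi$ are bounded by $C|\xi|$ and tend to zero.

Similarly, follow $\eta\in F^u$ backward from the end of $\bD_2$. At a cut in the second half it becomes $(\bD'')^{-1}\eta$. At a cut in the first half it becomes
$$\big(\bD'Y^+(\bD')^{-1}\big)\,(\bD'')^{-1}\,Y^-\eta.$$
As $Y^-$ preserves $F^u$, the backward iterates of $\eta$ are bounded by $C|\eta|$ and tend to zero.

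Finally, $Ce^{-cm}<\rho$ for large $m$, because $m\gg N$. By (a), the forward $g$-orbit of $z_0+\xi_m$ therefore stays in the balls where $g$ is affine, and converges to $\cO(R)$. Also by (a), this point lies in $E^u$ and is $o(1)$-close to $Z$. Its backward orbit stays near $\Delta'$, where $g=f$, and converges to $\cO(S)$. Hence
$$z_0+\xi_m\in W^u(S,g)\cap W^s(R,g).$$
In the same way, (b) gives $z_n+\eta_m\in W^u(R,g)\cap W^s(S,g)$. This proves the proposition. \qed

\section{Generic classes}\label{s.generic}

In this section $f$ is generic and $H$ is a non-trivial class. By (G1) and Lemma~\ref{l.graphs}(iii), each $\mu\in\cP(H)$ is the limit of measures $\mu_{Q_n}$, where $Q_n\in H$ and $\cO(Q_n)\to H$. So Lemma~\ref{l.exponents} applies.

\subsection{Proof of Theorem~\ref{t.graphs}}

One inclusion follows from Lemma~\ref{l.graphs}(i), since the graph of a saddle of index $k$ is minimal at $k$.

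Conversely, let $\mu\in\cP(H)$ and let $\si\in\cG(\mu)$ be minimal at $k\in I$. Fix a saddle $S\in H$ of index $k$ and a neighborhood $\cU$ of $f$, and take $\ve,\cU'$ from Proposition~\ref{p.internal}. The slopes of $\si$ are approximated by strictly increasing vectors with $k$ negative and $d-k$ positive entries. Lemma~\ref{l.exponents} realizes such a vector by an $\ve$-word over $Q=Q_n$, with $n$ large.

An arbitrarily small perturbation creates heteroclinic points between $S$ and $Q$ in both directions. The proposition, with $j=k$, gives $g\in\cU$ and a saddle $R$ of index $k$ with $(\mu_R,\si(R))$ close to $(\mu,\si)$. One more small perturbation makes the two intersections transverse, so that $R\sim S_g$. Since $\cU$ and the precision are arbitrary, (G4) gives $(\mu,\si)\in\cZ(S,f)$. \qed

\subsection{Proof of Theorem~\ref{t.indices}}

The index of a saddle is admissible for its own measure, so $I\subset I^*$. By (G2), and by symmetry under $f\mapsto f^{-1}$, it suffices to consider an integer $k<j=\min I$ that is admissible for some $\mu\in\cP(H)$.

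Take $Q_n$ as above. We may assume that they have a common index $j'\ge j$ and that $\si(Q_n)\to\hat\si\in\cG(\mu)$. The graph $\hat\si$ is minimal at $j'$. By Lemma~\ref{l.graphs}(ii), $j'$ is admissible for $\mu$, and hence so is $j-1$.

\begin{clai}\label{cl.lower}
We have $j-1\in\cD$. If $j\ge2$, then $W^{ss}_{j-1}(S)\cap H=\cO(S)$ for every saddle $S\in H$ of index $j$.
\end{clai}

\begin{proof}
Suppose not, so that $j\ge2$. Take $S\in H$ of index $j$, violating the second assertion if $j-1\in\cD$. Given a neighborhood $\cU$ of $f$, Lemma~\ref{l.exponents} applied to the graph \eqref{e.cut} gives, over $Q=Q_n$, a word as in Proposition~\ref{p.internal} with $j-1$ negative exponents.

By (G1), $W^u(S)$ meets $W^s(Q)$ transversely. Since $H\subset\overline{W^u(Q)}$, Lemma~\ref{l.hayashi} creates a point $X\in W^u(Q)\cap W^s(S)$. If $j-1\notin\cD$, then (F) holds by Lemma~\ref{l.exponents}. Otherwise we can take $X\in W^{ss}_{j-1}(S)$, and (S) holds.

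The proposition gives $g\in\cU$ with a cycle between $S_g$ and a saddle of index $j-1$, and it keeps the class of $S_g$ non-trivial. By Lemma~\ref{l.bdk} and (G5), $j-1\in I$. This contradicts the definition of $j$.
\end{proof}

It remains to exclude $k<j-1$. In that case $j-1$ is the index of a dominated splitting, so
$$\chi_{j-1}(\mu)<\chi_j(\mu)=\si_j(\mu)-\si_{j-1}(\mu)\le\hat\si_j-\hat\si_{j-1}\le0.$$
Hence $\si_k(\mu)>\si_{j-1}(\mu)$, and $k$ is not admissible. \qed

\subsection{Proof of Corollary~\ref{c.wild}}

Here $\cD=\{0,d\}$, and the displayed inequalities say exactly that $k$ is admissible. The index $1$ is admissible for a volume expanding saddle, and $d-1$ for a volume contracting one. The last assertion follows from (G2). \qed

\subsection{Proof of Corollary~\ref{c.sharp}}

We first record a fact that does not use genericity:
\begin{equation}\label{e.adm}
\text{if $\cD\cap(k,b)=\emptyset$ and $\mu$ satisfies (2), then $k,\dots,i$ are admissible for $\mu$.}
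\end{equation}
Indeed, since $\mu\in\cP(P)$, some $\hat\si\in\cG(\mu)$ is minimal at $i$. So $i$ is admissible. For $l\in\cD$ with $l\le k$ we have $\si_k(\mu)\le\hat\si_k\le\hat\si_l=\si_l(\mu)$. For $l\ge b$, convexity and (2) give $\si_k(\mu)\le\si_b(\mu)\le\si_l(\mu)$. Thus $k$ is admissible too, which proves \eqref{e.adm}. Under (1) and (2), Theorem~\ref{t.indices} now gives $k\in I$.

Conversely, assume that $\cD\cap(k,b)=\emptyset$, which holds under (1) and also when $k=i-1$. Suppose that $H$ contains a saddle $R$ of index $k$. If $\mu_P$ satisfies (2) there is nothing to prove. Otherwise some convex combination $\si$ of $\si(P)$ and $\si(R)$ has $\si_k=\si_b$. By (G2) and Lemma~\ref{l.graphs}(i), $\si\in\cG(\mu)$ for some $\mu\in\cP(H)$. In particular $\si_k(\mu)\le\si_b(\mu)$.

The graph $\si$ decreases on $[0,k]$, increases on $[b,d]$, and satisfies $\si_i\le\si_b$. So $i$ is admissible for $\mu$. By Theorem~\ref{t.graphs}, $\mu$ is a limit of measures of saddles of index $i$ in $H$, and these are related to $P$ by (G1). Hence $\mu\in\cP(P)$ and (2) holds.

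Finally, if cycles between $P_g$ and saddles of index $i-1$ occur arbitrarily close to $f$, then $i-1\in I$ by Lemma~\ref{l.bdk} and (G5). So (2) holds for $k=i-1$. \qed

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

We treat Remark~\ref{r.main} at the same time. The diffeomorphism $f$ is now arbitrary. We first create one cycle, then make the hypotheses robust, and finally apply Theorem~\ref{t.indices}.

\smallskip
\noindent\emph{Step I: A cycle with a saddle of index $i-1$.}
Fix a neighborhood $\cU$ of $f$, and take $\ve,\cU'$ from Proposition~\ref{p.internal}. By Lemma~\ref{l.graphs}(iii), the measure $\mu$ in (2) is a limit of measures $\mu_{Q_n}$ with $Q_n\sim P$ and $\cO(Q_n)\to H$.

By \eqref{e.adm}, the graph \eqref{e.cut} is minimal at each of $k,\dots,i$. Its slopes in positions $k+1,\dots,i$ vanish, and its slopes in positions $k+1,\dots,b$ have non-negative sum. Raise the slopes in positions $\ge i$ by a small amount, and then move all slopes by much less. Lemma~\ref{l.exponents} gives an $\ve$-word $A$ over $Q=Q_n$ whose exponents are distinct and satisfy
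$$\chi_{i-1}<0<\chi_i,\qquad \chi_{k+1}+\dots+\chi_b>0.$$

Under (1) there is also an $(i-1,i)$-flat word. We apply the proposition with $S=P$, preserving a transverse homoclinic orbit of $P$.

Under (1'), fix two such saddles $Q$ with different orbits. Then take $g$ and $S$ as in (1'), with $g$ very close to $f$. One of the two saddles lies outside $\cO(S)$, and we call it $Q$. Since $\overline{W^u(Q)}=\overline{W^u(P_g)}$, Lemma~\ref{l.hayashi} creates $X\in W^u(Q)\cap W^{ss}_{i-1}(S)$. We apply the proposition under (S), preserving the relation $S\sim P_g$ and a transverse homoclinic orbit of $P_g$. Then we make the intersection of $W^u(R)$ and $W^s(S)$ transverse. The inclination lemma and Lemma~\ref{l.hayashi} transfer the cycle from $S$ to $P_g$.

In both cases, Lemma~\ref{l.bdk} and (G1) give a generic $g_0\in\cU$ such that $H(P_{g_0},g_0)$ contains a saddle $R$ of index $i-1$ with
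\begin{equation}\label{e.strict}
\si_k(R)<\si_b(R).
\end{equation}

\smallskip
\noindent\emph{Step II: Robust lack of domination.}
Let $\mathcal L=\{k,\dots,b-1\}\setminus\cD(H)$. Fix a small $\ve'>0$ and the corresponding $\ell$ from Lemma~\ref{l.complex}. A limit of $\ell$-dominated splittings is $\ell$-dominated, and homoclinic classes vary lower semicontinuously. So if $\cU$ was small enough, $H(P_{g_0},g_0)$ has no $\ell$-dominated splitting of index $l$, for any $l\in\mathcal L$. The same is true over the orbits of two saddles $P'\sim P_{g_0}$ and $R'\sim R$ that are sufficiently dense in this class.

By an arbitrarily small perturbation, create a cycle between the continuations of $P$ and $R$. Now apply Lemma~\ref{l.complex} successively for each $l\in\mathcal L$, in the class of $P$ if $l\ne i$ and in the class of $R$ if $l=i$. Each perturbation is supported in a small neighborhood of a new periodic orbit. It can therefore preserve the cycle, the saddles chosen earlier with their derivatives, and the heteroclinic orbits relating them to $P$ or $R$. In particular, the presence of $P'$ and $R'$ keeps the lemma applicable.

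Lemma~\ref{l.bdk} then gives a generic $g$, as close to $f$ as we wish, whose class $H_g=H(P_g,g)$ contains $R_g$ and all the new saddles. Because of their non-real multipliers, $\cD(H_g)\cap\mathcal L=\emptyset$. Inequality \eqref{e.strict} still holds.

\smallskip
\noindent\emph{Step III: Conclusion.}
If $k=i-1$, the class $H_g$ already contains a saddle of index $k$. If $k<i-1$, then $\mathcal L=\{k,\dots,b-1\}$. The graph $\si(R_g)$ decreases on $[0,k]$, increases on $[b,d]$, and satisfies \eqref{e.strict}. So $k$ is admissible for $\mu_{R_g}$ in $H_g$. As $k\notin\cD(H_g)$, Theorem~\ref{t.indices} shows that $H_g$ contains a saddle of index $k$.

Property (G3) provides the sets $K_k,\dots,K_i$ with their robust cycles. Every $l\in\{k,\dots,i\}\setminus\cD(H)$ belongs to $\mathcal L$, so (G3) also provides a transitive hyperbolic set of index $l$ with a robust tangency. By (G1), this set and $K_l$ lie in a common transitive hyperbolic subset of $H_g$, which we take as the new $K_l$. The last assertion of the theorem follows from (G1) and Lemma~\ref{l.hayashi}. \qed

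\end{document}
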